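\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}{Example}
\newenvironment{proof}[1][Proof]{\begin{trivlist}
\item[\hskip \labelsep {\bfseries #1}]}{\hfill$\square$\end{trivlist}}
\newenvironment{remark}[1][Remark]{\begin{trivlist}
\item[\hskip \labelsep {\bfseries #1}]}{\end{trivlist}}
\newcommand{\F}{\mathbb F}
\newcommand{\LL}{\mathcal L}
\newcommand{\GC}{\mathcal{GC}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Supp}{\mathrm{Supp}}
\newcommand{\gcdiv}{\mathrm{g.c.d}}

\begin{document}

\title{Complementary Dual Algebraic Geometry Codes\\ via a Single Residue}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Mesnager, Tang and Qi produces linear complementary dual (LCD) codes on an algebraic curve of genus $g$ from two divisors whose greatest common divisor is non-special of degree $g-1$. Earlier proofs first obtain the dual code from the duality theorem for algebraic geometry (AG) codes, and then intersect the two codes with the help of Serre duality. In this paper, we give a direct proof that applies neither result. For each nonzero codeword we choose a second codeword whose inner product with it is, up to sign, the residue at one simple pole. The LCD property, the dimension and the dual code all follow from this choice and Riemann's inequality. The theorem is obtained in full, for every genus and for places of any degree. When the places involved are rational, the same computation gives generator matrices whose Gram matrices consist of triangular blocks.
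\end{abstract}

\begin{IEEEkeywords}
Linear complementary dual codes, algebraic geometry codes, non-special divisors, residue theorem, Gram matrices
\end{IEEEkeywords}

\section{Introduction}

A linear code that meets its dual only in the zero word is called a linear complementary dual (LCD) code. Massey \cite{Mas} characterized these codes by the invertibility of a Gram matrix, and Sendrier \cite{Sen} proved that they reach the asymptotic Gilbert-Varshamov bound. Carlet and Guilley \cite{CG} studied them as a protection against side-channel and fault attacks. Mesnager, Tang and Qi \cite{MTQ} gave a general criterion for an algebraic geometry (AG) code to be LCD, and applied it to elliptic, hyperelliptic and Hermitian curves. Camps, L\'opez and Matthews \cite{CLM} extended the criterion to a description of the hull, that is, the intersection of a code with its dual. Bhowmick, Dalai and Mesnager \cite{BDM} adapted it to complementary pairs of codes, and further families were built in \cite{CMQ} and \cite{MST}. Recently, Mezinaj and Shaska \cite{MS} described the intersection of two arbitrary AG codes with the same evaluation points. A short proof of their result in the usual range of degrees was given by Mendoza, Mesnager and Quoos \cite{MMQ}.

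Let $D=P_1+\cdots+P_n$ be a sum of distinct rational places on a curve of genus $g$, and let $\omega$ be a differential with divisor $G+H-D$. The criterion \cite[Theorem V.1]{MTQ} states that the suitably scaled codes of $G$ and $H$ are LCD and dual to each other when $A=\gcdiv(G,H)$ is non-special of degree $g-1$. The proofs known to us, from the original one to those contained in \cite{MS} and \cite{MMQ}, have the same plan. The duality theorem for AG codes identifies the dual code. A word common to the two codes is then written as the evaluation of both $f\in\LL(G)$ and $h\in\LL(H)$. The difference $f-h$ lies in an auxiliary Riemann-Roch space, which vanishes by Serre duality, and so $f=h\in\LL(A)=\{0\}$.

In this paper, we prove the criterion (Theorem \ref{main}) by looking at one code only. Given a nonzero $f\in\LL(G)$, we find $h\in\LL(G)$ such that $fh\omega$ has exactly one pole outside $D$, and this pole is simple with nonzero residue. By the residue theorem the words of $f$ and $h$ are not orthogonal, which is the LCD property. No knowledge of the dual code is needed for this. It is identified afterwards by adding two dimensions.

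The statement is due to \cite{MTQ}, and our contribution is the proof. The tools are classical. The residue theorem is the usual source of orthogonality between AG codes, and testing a differential against a product with a simple pole is the usual local step in the duality theory of curves \cite{Sti}. Bilinear forms were studied through residues by Geyer, Harder, Knebusch and Scharlau \cite{GHKS} and by Mumford \cite{Mum}. The bases of Section \ref{expl}, which are prescribed by pole orders, resemble those of Krichever and Novikov \cite{KN}.

Section \ref{prel} fixes the notation and lists the facts about curves that we use. Section \ref{gene} proves the criterion and deduces the other two general theorems of \cite{MTQ}. Section \ref{expl} describes the Gram matrices and gives an example.

\section{Preliminaries}\label{prel}

This section contains only definitions and textbook facts. No theorem on AG codes is assumed.

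\subsection{Complementary dual codes}

We equip $\F_q^n$ with the form $\langle \mathbf x,\mathbf y\rangle=\sum_i x_iy_i$. The dual $\mathcal C^\bot$ of a linear code $\mathcal C\subseteq\F_q^n$ has dimension $n-\dim\mathcal C$. The code is \emph{LCD} if $\mathcal C\cap\mathcal C^\bot=\{0\}$. In other words, each nonzero codeword has a nonzero inner product with some codeword.

\subsection{Divisors and residues}

Let $C$ be a smooth, projective, absolutely irreducible curve of genus $g$ over $\F_q$. For a place $Q$ and a divisor $B$, we use the following notation.
\begin{itemize}
\item $v_Q$ is the valuation at $Q$, and $v_Q(B)$ is the coefficient of $Q$ in $B$.
\item $\F_Q$ is the residue field of $Q$, of dimension $\deg Q$ over $\F_q$.
\item $\LL(B)=\{f\in\F_q(C)^\star:(f)\ge -B\}\cup\{0\}$, and $l(B)=\dim\LL(B)$.
\item $\gcdiv(G,H)=\sum_Q\min(v_Q(G),v_Q(H))\,Q$, so that $\LL(G)\cap\LL(H)=\LL(\gcdiv(G,H))$.
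\item $\Res_Q(\eta)\in\F_q$ is the residue of a Weil differential $\eta$ at $Q$, written $\eta_Q(1)$ in \cite{Sti}. If $\deg Q>1$, it is the trace to $\F_q$ of the usual residue.
\end{itemize}
A divisor $B$ is \emph{non-special} if its index of speciality $i(B)=l(B)-\deg B-1+g$ is zero. (This index is also the dimension of the space of differentials $\eta$ with $(\eta)\ge B$ \cite[Lemma 1.5.7]{Sti}.) For a divisor of degree $g-1$, being non-special thus means $l(B)=0$.

Principal divisors have degree $0$, and the divisor of a nonzero differential has degree $2g-2$. Apart from these two degrees, we need three facts.
\begin{enumerate}
\item[(F1)] We have $l(B)\ge\deg B+1-g$ (Riemann's inequality), and $l(B)\le l(B')+\deg(B-B')$ whenever $B'\le B$ \cite[Theorem 1.4.17 and Lemma 1.4.8]{Sti}.
\item[(F2)] For every differential $\eta$, we have $\sum_Q\Res_Q(\eta)=0$ (the residue theorem) \cite[Proposition 1.7.2]{Sti}.
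\item[(F3)] If $v_Q(\eta)\ge0$, then $\Res_Q(\eta)=0$. If $v_Q(\eta)=-1$, then, for $z$ regular at $Q$, the residue $\Res_Q(z\eta)$ is a nonzero $\F_q$-linear form in $z(Q)\in\F_Q$ \cite[Proposition 1.7.3]{Sti}. When $\deg Q=1$, this form is $z(Q)\Res_Q(\eta)$.
\end{enumerate}

\subsection{Generalized algebraic geometry codes}

From now on, $D=P_1+\cdots+P_n$ is a sum of distinct places of degree one, and $\mathbf a=(a_1,\ldots,a_n)\in(\F_q^\star)^n$. For a function $f$ regular at every $P_i$, put
\[
\ev(f)=(a_1f(P_1),\ldots,a_nf(P_n)).
\]
If $\Supp(G)\cap\Supp(D)=\emptyset$, the \emph{generalized AG code} of $G$ is $\GC(D,G,\mathbf a)=\ev(\LL(G))$. It is written $\mathcal C(D,G)$ when every $a_i$ equals $1$.

\section{LCD codes from general algebraic curves}\label{gene}

The following theorem is \cite[Theorem V.1]{MTQ}. The assumption $2g-2<\deg G<n$ made there plays no part in the proof, so we omit it. The bounds on the minimum distance are read as bounds on the weights of nonzero words.

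\begin{theorem}\label{main}
Let $G$ and $H$ be divisors on $C$ whose supports are disjoint from $\Supp(D)$, and let $\omega$ be a Weil differential with $(\omega)=G+H-D$. Suppose that

{\rm (1)} $\Res_{P_i}(\omega)=a_i^2$ for $i=1,\ldots,n$;

{\rm (2)} $A=\gcdiv(G,H)$ is non-special and has degree $g-1$.

Then $\GC(D,G,\mathbf a)$ is an LCD code of dimension $\deg G+1-g$ and minimum distance at least $n-\deg G$. Its dual is $\GC(D,H,\mathbf a)$, which is an LCD code of dimension $n-\deg G-1+g$ and minimum distance at least $\deg G+2-2g$.
\end{theorem}

\begin{proof}
Since $l(A)=0$ and $\deg A=g-1$, the two bounds in (F1) coincide for $B\ge A$, and so
\begin{equation}\label{dim}
l(B)=\deg B+1-g\qquad\text{for all } B\ge A.
\end{equation}
Since $\omega$ has a simple pole with residue $a_i^2$ at $P_i$, (F3) and (F2) give, for $f$ and $h$ regular at every $P_i$,
\begin{equation}\label{res}
\langle\ev(f),\ev(h)\rangle=\sum_{i=1}^n\Res_{P_i}(fh\omega)=-\sum_{R\notin\Supp(D)}\Res_R(fh\omega).
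\end{equation}

{\rm 1)} \emph{The LCD property.} Let $0\ne f\in\LL(G)$. Then $(f\omega)\ge H-D\ge A-D$. As $\LL(A)=\{0\}$, we have $f\notin\LL(H)$, so $v_Q(f)<-v_Q(H)$ at some place $Q\notin\Supp(D)$. Therefore
\[
v_Q(A)\le v_Q(f\omega)<v_Q(G).
\]
Let $B$ be the divisor obtained from $A$ by raising the coefficient of $Q$ to $v_Q(f\omega)+1$. Then $A\le B-Q$ and $B\le G$. For $h\in\LL(B)$, the only possible pole of $fh\omega$ outside $\Supp(D)$ is $Q$, and (\ref{res}) becomes
\begin{equation}\label{one}
\langle\ev(f),\ev(h)\rangle=-\Res_Q(fh\omega).
\end{equation}
By (\ref{dim}), $l(B)-l(B-Q)=\deg Q$. Take $h_0\in\LL(B)\setminus\LL(B-Q)$, so that $fh_0\omega$ has a simple pole at $Q$. The map $h\mapsto(h/h_0)(Q)$ from $\LL(B)$ to $\F_Q$ has kernel $\LL(B-Q)$, hence is onto. By (F3), some $h\in\LL(B)\subseteq\LL(G)$ makes (\ref{one}) nonzero. (If $\deg Q=1$, then $h=h_0$ will do.)

Thus $\ev$ is injective on $\LL(G)$, and its image is an LCD code. By (\ref{dim}), the dimension is $\deg G+1-g$. The assumptions are symmetric in $G$ and $H$, so the same holds for $H$.

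{\rm 2)} \emph{The dual code.} If $f\in\LL(G)$ and $h\in\LL(H)$, then $fh\omega$ has no pole outside $\Supp(D)$. By (\ref{res}), the two codes are orthogonal. Since $\deg G+\deg H=n+2g-2$, their dimensions add up to $n$, so each is the dual of the other.

{\rm 3)} \emph{The distances.} For $0\ne f\in\LL(G)$, the effective divisor $(f)+G$ has degree $\deg G$ and contains every $P_i$ at which $f$ vanishes. Hence $\ev(f)$ has weight at least $n-\deg G$. For $H$, the same bound is $n-\deg H=\deg G+2-2g$.
\end{proof}

\begin{remark}
The proof in \cite{MTQ} rests on the duality theorem for AG codes \cite[Theorem 2.2.8 and Proposition 2.2.10]{Sti}, on a separate proposition about rescaling a code and its dual, and on the identity $i(B)=l((\omega)-B)$, which is used for the least common multiple of $G$ and $H$. Once these are granted, its remaining two-case argument is brief. The gain here is that none of them is needed: one residue replaces both these results and the intersection argument. What we retain from Riemann-Roch theory is (F1), the meaning of ``non-special'', and the degree of $(\omega)$. The last of these is used only to write $\deg H$ in terms of $\deg G$.
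\end{remark}

The other two general results of \cite{MTQ}, Theorems III.2 and V.2 there, follow at once.

\begin{corollary}
Let $g=1$, and let $G$, $H$ and $\omega$ be as in Theorem \ref{main}, with (2) replaced by the assumption that $\gcdiv(G,H)$ has degree $0$ and is not principal. Then $\GC(D,G,\mathbf a)$ and $\GC(D,H,\mathbf a)$ are mutually dual LCD codes. Their dimensions are $\deg G$ and $n-\deg G$, and their minimum distances are at least $n-\deg G$ and $\deg G$, respectively.
\end{corollary}

\begin{proof}
A divisor $A$ of degree $0$ with $l(A)>0$ is principal. Hence assumption (2) of Theorem \ref{main} holds.
\end{proof}

\begin{corollary}
Let $(\omega)=G+H-D$, where the supports of $G$ and $H$ are disjoint from $\Supp(D)$ and $\deg G<n$. Suppose that $\omega$ has the same residue at every $P_i$, and that $A=\gcdiv(G,H)$ has degree $g-1$. Then $\mathcal C(D,G)$ is LCD exactly when $A$ is non-special.
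\end{corollary}

\begin{proof}
The common residue is nonzero by (F3). Dividing $\omega$ by it, we may take $\mathbf a=(1,\ldots,1)$. If $A$ is non-special, apply Theorem \ref{main}. Otherwise, there is a nonzero $f\in\LL(G)\cap\LL(H)$. By (\ref{res}), the codeword $\ev(f)$ is orthogonal to $\mathcal C(D,G)$. It is nonzero, because $f$ vanishes at no more than $\deg G<n$ of the $P_i$.
\end{proof}

\section{Explicit Gram matrices}\label{expl}

The proof of Theorem \ref{main} tells us which codewords pair nontrivially. In this section, which is not needed for that proof, we record the resulting form of the Gram matrix.

\begin{proposition}\label{gram}
Under the assumptions of Theorem \ref{main}, write $G-A=\sum_Q m_QQ$ with $m_Q>0$, and suppose that these places $Q$ have degree one. For $1\le j\le m_Q$, choose
\[
f_{Q,j}\in\LL(A+jQ)\setminus\LL(A+(j-1)Q).
\]
Then the words $\mathbf c_{Q,j}=\ev(f_{Q,j})$ form a basis of $\GC(D,G,\mathbf a)$, and

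{\rm (1)} $\langle\mathbf c_{Q,j},\mathbf c_{R,k}\rangle=0$ if $Q\ne R$, or if $Q=R$ and $j+k\le m_Q$;

{\rm (2)} $\langle\mathbf c_{Q,j},\mathbf c_{Q,k}\rangle\ne0$ if $j+k=m_Q+1$.

In particular, the basis is orthogonal when every $m_Q$ equals $1$.
\end{proposition}

\begin{proof}
The functions exist by (\ref{dim}). From $H\ge A$ we get
\[
(f_{Q,j}f_{R,k}\,\omega)\ge(G-A)-jQ-kR-D.
\]
For $Q\ne R$, this differential has no pole outside $\Supp(D)$. For $Q=R$, the only possible pole outside $\Supp(D)$ is $Q$. The order there is exactly $m_Q-j-k$, because $v_Q(H)=v_Q(A)$. Both assertions now follow from (\ref{res}) and (F3).

The Gram matrix is thus block diagonal, and each block is triangular with respect to its antidiagonal, which has no zero entry. So the words are linearly independent. Their number is $\deg(G-A)$, the dimension of the code.
\end{proof}

\begin{example}
We revisit the $[7,3,4]$ code of \cite[Section V]{MTQ}. Let $C$ be the curve $y^2+y=x^3$ over $\F_4=\{0,1,\rho,\rho^2\}$, with point at infinity $\mathcal O$, and let $Q=(0,0)$. Let $D$ be the sum of the other rational points, in the order
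\[
(0,1),\ (\rho,\rho),\ (\rho,\rho^2),\ (\rho^2,\rho),\ (\rho^2,\rho^2),\ (1,\rho),\ (1,\rho^2).
\]
Take $G=2\mathcal O+Q$, $H=6\mathcal O-2Q$ and $\omega=dx/(x^4+x)$, whose residues on $D$ are all $1$. Then $A=2\mathcal O-2Q$ is not principal, since $Q$ has order $3$, and $G-A=3Q$. In Proposition \ref{gram} we may choose $f_{Q,1}=x$, $f_{Q,2}=1$ and $f_{Q,3}=(y+1)/x$. The generator matrix $M$ and its Gram matrix are
\[
M=\begin{pmatrix}
0&\rho&\rho&\rho^2&\rho^2&1&1\\
1&1&1&1&1&1&1\\
0&\rho&1&1&\rho^2&\rho^2&\rho
\end{pmatrix},
\qquad
MM^{T}=\begin{pmatrix}0&0&1\\0&1&0\\1&0&0\end{pmatrix}.
\]
\end{example}

\section{Conclusion}

We have proved the criterion of Mesnager, Tang and Qi by showing directly that the inner product is nondegenerate on the code. The divisor $\gcdiv(G,H)$ serves two purposes: it locates a place at which a given function leaves $\LL(H)$, and it supplies a second function that produces a simple pole at this place. The dual code and the parameters come out of the same argument. When the places in $G-\gcdiv(G,H)$ are rational, so does a basis in which the LCD property can be read from the Gram matrix.

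\end{document}
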